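# The Ramsey hierarchy is strict without Σ⁰₁-induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over $\mathsf{RCA}_0$, Ramsey's theorem for triples implies Ramsey's theorem for tuples of every fixed length. Kołodziejczyk, Kowalik and Yokoyama asked whether $\mathsf{RT}^n_2$ implies $\mathsf{RT}^{n+1}_2$ over the weaker theory $\mathsf{RCA}_0^*$, for some or all $n\ge3$. We show that the implication fails for every such $n$, even with weak König's lemma, and that consecutive levels have different $\Pi_4$ consequences. The proof combines the transfer of Ramsey properties to $\Sigma^0_1$-definable cuts with a new sparse Ramsey theorem for interval partitions.

## 1. Introduction

The theory $\mathsf{RCA}_0^*$ is $\mathsf{RCA}_0$ with $\Sigma^0_1$-induction replaced by $\Delta^0_0$-induction and the totality of exponentiation. Adding weak König's lemma gives $\mathsf{WKL}_0^*$. The principle $\mathsf{RT}^n_2$ says that every colouring $[\mathbb N]^n\to2$ has an unbounded homogeneous set. Clearly $\mathsf{RT}^{n+1}_2$ implies $\mathsf{RT}^n_2$.

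### Previous results

Over $\mathsf{RCA}_0$, each $\mathsf{RT}^n_2$ with $n\ge3$ is equivalent to $\mathsf{ACA}_0$ (Jockusch [3]; Simpson [10, Theorem III.7.6]). Seetapun showed that $\mathsf{RT}^2_2$ is strictly weaker [9].

Over $\mathsf{RCA}_0^*$, Yokoyama [12] proved that each $\mathsf{RT}^n_2$ is $\Pi_2$-conservative over $\mathrm I\Delta_0+\exp$. Kołodziejczyk, Kowalik and Yokoyama [6] axiomatized the first-order consequences of $\mathsf{RCA}_0^*+\mathsf{RT}^n_2$ for each $n\ge3$. They left open whether these theories differ:

> **Question** ([6], Question 1 in the arXiv version). Does $\mathsf{RCA}_0^*+\mathsf{RT}^3_2$ imply $\mathsf{RT}^4_2$? More generally, does $\mathsf{RCA}_0^*+\mathsf{RT}^n_2$ imply $\mathsf{RT}^{n+1}_2$ for some/all $n\ge3$?

To my knowledge, no case $n\ge3$ had been decided, and it was not known whether $\mathsf{RT}^3_2$ implies all the $\mathsf{RT}^n_2$.

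Two methods have been used to separate such principles over $\mathsf{RCA}_0^*$. Fiori-Carones, Kołodziejczyk and Kowalik [1], extending [6], showed that a large class of Ramsey-type statements are equivalent to their relativizations to any proper $\Sigma^0_1$-definable cut. They used this to import separations known over $\mathsf{WKL}_0$. For $n\ge3$ there is no separation to import.

The second method studies closure properties of the intersection of all $\Sigma^0_1$-definable cuts, most recently in work of Kołodziejczyk and Sun [7]. But $\mathsf{RT}^2_2$ already gives closure under exponentiation [8], and no $\mathsf{RT}^n_2$ gives closure under functions of nonelementary growth [1, §3.3].

We use the transfer to cuts from [1, 6], applied to a new kind of cut.

### New results

Write $\Delta_\ell\text{-Def}(J)$ for the family of subsets of $J$ that are $\Delta_\ell$-definable with parameters.

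**Theorem A.** Let $n\ge2$ and $\ell\ge1$. There are a countable model $J\models\mathrm B\Sigma_\ell+\exp+\neg\mathrm I\Sigma_\ell$ and a family $\mathcal X$ of subsets of $J$ such that

1. $(J,\mathcal X)\models\mathsf{WKL}_0^*+\mathsf{RT}^n_2+\neg\mathsf{RT}^{n+1}_2$;
2. $(J,\Delta_\ell\text{-Def}(J))\models\mathsf{RCA}_0^*+\mathsf{RT}^n_2+\neg\mathsf{RT}^{n+1}_2$.

Thus the Question has a negative answer for every $n$.

**Corollary B.** Let $n\ge2$.

1. Some first-order $\Pi_4$ sentence is provable in $\mathsf{RCA}_0^*+\mathsf{RT}^{n+1}_2$ but not in $\mathsf{WKL}_0^*+\mathsf{RT}^n_2$.
2. The theory $\mathsf{RCA}_0^*+\{\mathsf{RT}^k_2:k\ge2\}$ is not finitely axiomatizable.
3. Let $\Delta^0_2\text{-}\mathsf{RT}^k_2$ say that every $\Delta^0_2$-definable 2-colouring of $k$-sets has an unbounded $\Delta^0_2$-definable homogeneous set. Then $\mathsf{RCA}_0+\mathrm B\Sigma^0_2+\Delta^0_2\text{-}\mathsf{RT}^n_2$ does not prove $\Delta^0_2\text{-}\mathsf{RT}^{n+1}_2$.

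The class $\Pi_4$ in (1) is optimal, because the theories $\mathsf{RCA}_0^*+\mathsf{RT}^k_2$ all have the same $\Pi_3$ consequences [6].

Section 2 proves a finite combinatorial theorem. Section 3 uses it to build a cut on which Ramsey's theorem holds for $n$-tuples but fails for $2n$-tuples, in a way that survives moving points within intervals. An ultrapower argument then brings the failure down to $(n+1)$-tuples. Section 4 makes the cut $\Sigma^0_1$-definable.

## 2. A sparse Ramsey theorem for interval partitions

In this section all linear orders and index sets are finite. We write $[k]=\{1,\dots,k\}$, and $P+Q$ for the order consisting of $P$ followed by a disjoint copy of $Q$. Orders other than $[0]$ are nonempty.

A **$Q$-frame in $L$** is a nondecreasing surjection $\varphi$ from an interval of $L$ onto $Q$. Its fibres partition that interval into consecutive subintervals indexed by $Q$.

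- A **transversal** of $\varphi$ is a subset of $\operatorname{dom}\varphi$ on which $\varphi$ is injective. It need not meet every fibre.
- A **section** of $\varphi$ is a map $\sigma:Q\to\operatorname{dom}\varphi$ with $\varphi\sigma=\mathrm{id}_Q$. Sections are strictly increasing.
- The **overlap** $\operatorname{ov}(\varphi,\psi)$ of two frames in $L$ is the largest size of a common transversal.

Let $\varphi$ be a $P$-frame in $L$ and $\psi$ a $Q$-frame in $P$. Then $\psi\varphi$, with domain $\varphi^{-1}(\operatorname{dom}\psi)$, is a $Q$-frame in $L$. If $\sigma$ and $\theta$ are sections of $\varphi$ and $\psi$, then $\sigma\theta$ is a section of $\psi\varphi$. If $Y$ is a transversal of $\psi\varphi$, then $Y$ is a transversal of $\varphi$ and $\varphi[Y]$ is a transversal of $\psi$. Hence, for frames $\xi$ in $L$ and $\psi'$ in $P$,

$$\operatorname{ov}(\psi\varphi,\xi)\le\operatorname{ov}(\varphi,\xi),\qquad \operatorname{ov}(\psi\varphi,\psi'\varphi)\le\operatorname{ov}(\psi,\psi').\tag{1}$$

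An indexed family of frames in $L$ is **$b$-sparse** if any two members with distinct indices have overlap at most $b$. It is **$n$-Ramsey** if, for every $d:[L]^n\to2$, some member has a section with $d$-homogeneous range. An $n$-Ramsey family is necessarily nonempty.

**Theorem 2.1.** For every $n\ge1$ and every order $Q$, there is an order $L$ carrying a $(2n-1)$-sparse, $n$-Ramsey family of $Q$-frames.

What matters is that the overlap bound does not depend on $Q$.

We use induction on $n$. For $n=1$, let $L=Q\times Q$, ordered lexicographically. Take the first projection on $L$, together with the second projection on each row $\{p\}\times Q$. The rows are disjoint and each is one fibre of the first projection, so this family is 1-sparse. Given a 2-colouring of $L$, either some row has only colour 0, or every row contains a point of colour 1. So the family is 1-Ramsey.

For the rest of the section, fix $n\ge2$, assume the theorem for $n-1$, and put $b=2n-3$.

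### Systems

We prove an auxiliary statement by a double induction. Its shape is borrowed from the Hart–Sharir construction of superlinear Davenport–Schinzel sequences [2].

Let $k\ge0$, let $S$ be a finite, possibly empty, set of labels, and let $Q$ be an order. A **$(k,S,Q)$-system** consists of

- an order $L$ and a nonempty family $(\tau_t)_{t\in T}$ of $Q$-frames in $L$;
- for each $t\in T$ and $i\in S$, a $([k]+Q)$-frame $\varphi_{t,i}$ in $L$ whose restriction to $\varphi_{t,i}^{-1}(Q)$ is $\tau_t$,

subject to five conditions. The first four concern overlaps.

**(S1)** If $t\ne u$, then $\operatorname{ov}(\tau_t,\tau_u)\le b$.

**(S2)** If $t\ne u$, then $\operatorname{ov}(\varphi_{t,i},\tau_u)\le b+1$ for all $i$.

**(S3)** If $t\ne u$, then $\operatorname{ov}(\varphi_{t,i},\varphi_{u,j})\le b+2$ for all $i,j$.

**(S4)** If $i\ne j$, every common transversal of $\varphi_{t,i}$ and $\varphi_{t,j}$ has at most one point outside $\operatorname{dom}\tau_t$.

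A **demand** is a function $\chi$ assigning a label $\chi(t,\rho)\in S$ to each $t\in T$ and each section $\rho$ of $\tau_t$. Given $d:[L]^n\to2$, a section $\sigma$ of $\varphi_{t,i}$ is **$d$-good** if, for each $p\in[k]$, all $n$-subsets of $\operatorname{ran}\sigma$ with least element $\sigma(p)$ have the same colour. That colour may depend on $p$.

**(S5)** For every $d:[L]^n\to2$ and every demand $\chi$, there are $t$, $i$ and a $d$-good section $\sigma$ of $\varphi_{t,i}$ such that $\chi(t,\sigma{\restriction}Q)=i$.

**Lemma 2.2.** A $(k,S,Q)$-system exists for all $k,S,Q$.

*Proof.* We use induction on $k$, for all $S$ and $Q$ simultaneously, with an inner induction on $|S|$.

If $k=0$ or $S=\emptyset$, take $L=Q$, let $T$ be a singleton, and let all the required frames be the identity. Conditions (S1)–(S4) are trivial. If $S=\emptyset$, there are no demands, so (S5) is vacuous. If $k=0$, every section is good, so (S5) holds.

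Now let $k\ge1$, let $(L,(\tau_t)_{t\in T},(\varphi_{t,i}))$ be a $(k,S,Q)$-system, and let $s\notin S$. We construct a $(k,S\cup\{s\},Q)$-system.

**Construction.** By Theorem 2.1 for $n-1$, there is an order $B$ with a $b$-sparse, $(n-1)$-Ramsey family $(\beta_e)_{e\in E}$ of $L$-frames. Put $Q'=\{x\}+B$, where $x$ is a new point. We also regard each $\beta_e$ as a frame in $Q'$.

By the outer induction hypothesis, there is a $(k-1,\,E\times T,\,Q')$-system

$$\bigl(G,\ (\gamma_v)_{v\in V},\ (\psi_{v,(e,t)})\bigr).$$

Put $\lambda_{v,e}=\beta_e\gamma_v$, an $L$-frame in $G$. Then

$$\operatorname{ov}(\lambda_{v,e},\lambda_{v',e'})\le b\quad\text{whenever }(v,e)\ne(v',e').\tag{2}$$

This follows from (1), using (S1) for $G$ if $v\ne v'$ and the sparseness of $(\beta_e)$ if $v=v'$.

For $e\in E$ and $t\in T$, define a $([k]+Q)$-frame $\pi_{e,t}$ in $[k-1]+Q'$ as follows:

- it is the identity on $[k-1]$;
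- it sends every point of $Q'$ below $\operatorname{dom}(\tau_t\beta_e)$ to $k$, and $x$ is such a point;
- it agrees with $\tau_t\beta_e$ on the domain of that frame, and is undefined above it.

The new system has order $G$ and index set $V\times E\times T$. For $w=(v,e,t)$, put

$$\tau'_w=\tau_t\lambda_{v,e},\qquad \varphi'_{w,i}=\varphi_{t,i}\lambda_{v,e}\quad(i\in S),\qquad \varphi'_{w,s}=\pi_{e,t}\,\psi_{v,(e,t)}.$$

Each $\varphi'_{w,i}$, including $\varphi'_{w,s}$, restricts to $\tau'_w$ on the preimage of $Q$. The domains of $\tau'_w$ and of $\varphi'_{w,i}$ for $i\in S$ lie inside $\operatorname{dom}\gamma_v$. For the new label, the definition of $\pi_{e,t}$ gives

$$\operatorname{dom}\varphi'_{w,s}\cap\operatorname{dom}\gamma_v=(\varphi'_{w,s})^{-1}(k)\ \cup\ \operatorname{dom}\tau'_w.\tag{3}$$

**Verification of (S1)–(S4).** Let $w=(v,e,t)$ and $w'=(v',e',t')$ be distinct.

*(a) Conditions not involving the label $s$.* If $(v,e)\ne(v',e')$, all the overlaps in (S1)–(S3) are at most $b$, by (1) and (2). Otherwise $t\ne t'$, and the bounds are inherited from $L$ by (1). Condition (S4) for two labels in $S$ is also inherited from $L$, by applying $\lambda_{v,e}$ to a common transversal.

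*(b) The frame $\varphi'_{w,s}$, when $v\ne v'$.* By (1) and (S2) for $G$, its overlap with $\tau'_{w'}$, or with $\varphi'_{w',j}$ for $j\in S$, is at most

$$\operatorname{ov}(\psi_{v,(e,t)},\gamma_{v'})\le b+1.$$

By (1) and (S3) for $G$, its overlap with $\varphi'_{w',s}$ is at most $b+2$.

*(c) The frame $\varphi'_{w,s}$, when $v=v'$.* By (3), every frame $\xi$ with domain inside $\operatorname{dom}\gamma_v$ satisfies

$$\operatorname{ov}(\varphi'_{w,s},\xi)\le1+\operatorname{ov}(\tau'_w,\xi).$$

By (a), the right side is at most $b+1$ for $\xi=\tau'_{w'}$. It is at most $b+2$ for $\xi=\varphi'_{w',j}$ with $j\in S$.

Next let $Y$ be a common transversal of $\varphi'_{w,s}$ and $\varphi'_{w',s}$. By symmetry, assume $\min\operatorname{dom}\tau'_w\ge\min\operatorname{dom}\tau'_{w'}$. We split $Y$ into three parts.

- $Y$ is a common transversal of $\psi_{v,(e,t)}$ and $\psi_{v,(e',t')}$, whose labels differ. By (S4) for $G$, at most one point of $Y$ lies outside $\operatorname{dom}\gamma_v$.
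- By (3), at most one point of $Y$ lies in $\operatorname{dom}\gamma_v\setminus\operatorname{dom}\tau'_w$.
- The remaining points lie in $\operatorname{dom}\tau'_w$. They belong to $\operatorname{dom}\varphi'_{w',s}$ and are at least $\min\operatorname{dom}\tau'_{w'}$, so they also lie in $\operatorname{dom}\tau'_{w'}$. They form a common transversal of $\tau'_w$ and $\tau'_{w'}$, so by (a) there are at most $b$ of them.

Hence $|Y|\le b+2$.

*(d) Condition (S4) for the labels $s$ and $i\in S$.* A common transversal of $\varphi'_{w,s}$ and $\varphi'_{w,i}$ lies in $\operatorname{dom}\gamma_v$. By (3), it has at most one point outside $\operatorname{dom}\tau'_w$.

**Verification of (S5).** Fix $d:[G]^n\to2$ and a demand $\chi$ for the new system. For each $v\in V$ and each section $\rho$ of $\gamma_v$, consider the colouring

$$Z\mapsto d(\{\rho(x)\}\cup\rho[Z]),\qquad Z\in[B]^{n-1}.$$

Choose $e=e(v,\rho)$ and a section $\eta=\eta(v,\rho)$ of $\beta_e$ whose range is homogeneous for this colouring. Then $\rho\eta$ is a section of $\lambda_{v,e}$. For $t\in T$ and a section $\theta$ of $\tau_t$, put

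$$\chi_{v,\rho}(t,\theta)=\chi\bigl((v,e,t),\rho\eta\theta\bigr)\in S\cup\{s\}.$$

*Case 1: for some $(v,\rho)$, the function $\chi_{v,\rho}$ omits the value $s$.* Then $\chi_{v,\rho}$ is a demand for the system on $L$. Apply (S5) there, with the colouring $Z\mapsto d(\rho\eta[Z])$. We get $t$, $i\in S$ and a good section $\sigma$ of $\varphi_{t,i}$ with $\chi_{v,\rho}(t,\sigma{\restriction}Q)=i$. The section $\rho\eta\sigma$ of $\varphi'_{(v,e,t),i}$ is as required.

*Case 2: otherwise.* For every $(v,\rho)$, choose $t=t(v,\rho)$ and $\theta=\theta(v,\rho)$ with $\chi_{v,\rho}(t,\theta)=s$. Then

$$(v,\rho)\mapsto\bigl(e(v,\rho),t(v,\rho)\bigr)$$

is a demand for the $(k-1,E\times T,Q')$-system. By (S5) for that system, there is a $d$-good section $\sigma$ of some $\psi_{v,(e,t)}$ such that $e=e(v,\rho)$ and $t=t(v,\rho)$, where $\rho=\sigma{\restriction}Q'$. Let $\eta$ and $\theta$ be the sections chosen for this $(v,\rho)$. Define $\sigma'$ on $[k]+Q$ by

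$$\sigma'{\restriction}[k-1]=\sigma{\restriction}[k-1],\qquad\sigma'(k)=\rho(x),\qquad\sigma'{\restriction}Q=\rho\eta\theta.$$

This is a section of $\varphi'_{(v,e,t),s}$, and $\chi((v,e,t),\sigma'{\restriction}Q)=s$. The goodness condition holds at each $p<k$ because $\operatorname{ran}\sigma'\subseteq\operatorname{ran}\sigma$. It holds at $p=k$ by the choice of $\eta$. ∎

### Completing the proof of Theorem 2.1

By the case $n=1$, for some $k$ there is a 1-sparse, 1-Ramsey family $(\alpha_a)$ of $Q$-frames in $[k]$. Let $R$ be an order with $n-1$ points. Take a $(k,\{0\},R)$-system on an order $L$, and write $\varphi_t=\varphi_{t,0}$. Regard the $\alpha_a$ as frames in $[k]+R$. We claim that the family $(\alpha_a\varphi_t)_{a,t}$ works.

By (1) and (S3), members with different $t$ have overlap at most $b+2=2n-1$. Members with the same $t$ and different $a$ have overlap at most 1.

Given $d:[L]^n\to2$, condition (S5) with the constant demand gives a $d$-good section $\sigma$ of some $\varphi_t$. Colour $p\in[k]$ by the common colour of the $n$-subsets of $\operatorname{ran}\sigma$ with least element $\sigma(p)$. Some $\alpha_a$ has a section $\theta$ with monochromatic range. Then $\sigma\theta$ is a section of $\alpha_a\varphi_t$ with $d$-homogeneous range. ∎

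## 3. Cuts that are $n$-Ramsey but not $(n+1)$-Ramsey

From now on, $M$ and $M'$ are countable nonstandard models of true arithmetic. "Definable" allows parameters, "$M$-finite" means coded by an element of $M$, and all arities are standard. A **cut** is a nonempty proper initial segment with no greatest element. Our use of shrinking sequences of coded sets, and of ultrapowers by coded sets, follows Kirby and Paris [5].

Fix a cut $I$ of $M$. A **cofinal set** is an $M$-finite set $X$ such that $X\cap I$ is cofinal in $I$. The cut $I$ is **$n$-Ramsey** if, for every cofinal set $X$, every $M$-finite colouring $[X]^n\to2$ has a cofinal homogeneous set $Y\subseteq X$.

Let $r\ge1$ and let $c:M^r\to2$ be definable. A **$c$-switch** is a sequence

$$a_1<b_1<a_2<b_2<\dots<a_{r+1}<b_{r+1}$$

such that, for all choices of $y_j\in[a_j,b_j]$,

$$c(y_1,\dots,y_{r-1},y_r)\ne c(y_1,\dots,y_{r-1},y_{r+1}).$$

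Shrinking the intervals of a switch gives another switch. We call $c$ an **$r$-obstruction** for $I$ if every cofinal set contains a $c$-switch.

No cut has a 1-obstruction. Indeed, for unary $c$ and $N\notin I$, one of the two colour classes in $[0,N]$ is cofinal, and it contains no switch.

### Generic sequences

An **$n$-generic sequence** is a sequence $F_0\supseteq F_1\supseteq\cdots$ of $M$-finite sets, indexed by the standard numbers, such that

- each $F_i$ has more than $n$ elements;
- every $M$-finite colouring $[F_0]^n\to2$ is constant on some $[F_i]^n$.

Such a sequence has two further properties.

**(G1)** Every point $p$ is omitted by some $F_i$. To see this, colour an $n$-set according to whether it contains $p$. A homogeneous set with more than $n$ elements cannot contain $p$.

**(G2)** For $1\le k\le n$, every $M$-finite colouring $[F_0]^k\to2$ is constant on some $[F_i]^k$. To see this, give an $n$-set the colour of its first $k$ elements, and take a homogeneous $F_j$. By (G1), some later $F_i$ omits the last $n-k$ elements of $F_j$.

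**Lemma 3.1.** Let $n\ge2$ and let $(F_i)$ be $n$-generic. Then

$$I=\{x\in M: x\le\min F_i\text{ for some }i\}$$

is an $n$-Ramsey cut. If every $F_i$ contains a $c$-switch, then $c$ is an obstruction for $I$.

*Proof.* By (G1), the nondecreasing sequence $(\min F_i)$ is not eventually constant. Also $\max F_i\notin I$, since $\min F_j<\max F_j\le\max F_i$ for $j\ge i$. So $I$ is a cut.

Let $X$ be cofinal. By (G2), there is an $i$ such that the statement $|X\cap[u,v)|\ge2$ has the same truth value for all $u<v$ in $F_i$. It is true for $u=\min F_i\in I$ and $v=\max F_i\notin I$. Therefore

$$|X\cap[u,v)|\ge2\quad\text{for all }u<v\text{ in }F_i.\tag{4}$$

By (4), a $c$-switch in $F_i$ can be shrunk to one in $X$. This proves the last assertion.

Now let $d:[X]^n\to2$ be $M$-finite. For $u\in F_i\setminus\{\max F_i\}$, let $p(u)$ be the least element of $X$ that is at least $u$. By (4), $u\le p(u)<v$ whenever $u<v$ are in $F_i$. In particular, $p$ is strictly increasing.

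By genericity and (G1), the colouring $Z\mapsto d(p[Z])$ is constant on $[F_l]^n$ for some $F_l\subseteq F_i\setminus\{\max F_i\}$. So $p[F_l]$ is an $M$-finite homogeneous subset of $X$. It is cofinal: for each $j\ge l$ and all sufficiently large $j'$, we have $\min F_j\le p(\min F_j)<\min F_{j'}$. ∎

### A cut with an obstruction

**Proposition 3.2.** For every $n\ge2$, the model $M$ has an $n$-Ramsey cut with a $2n$-obstruction.

*Proof.* Put $r=2n$. In the standard model, define orders $Q_j=[N_j]$ and colourings $c_j:[Q_j]^r\to2$ recursively.

Let $Q_0=[2r+2]$, and let $c_0(Y)=1$ exactly when $\max Y>2r$. Given $Q_j$, use Theorem 2.1 to find $Q_{j+1}$ and an $(r-1)$-sparse, $n$-Ramsey family $\mathcal F_j$ of $Q_j$-frames in $Q_{j+1}$. By sparseness, an $r$-set $Y\subseteq Q_{j+1}$ is a transversal of at most one $\psi\in\mathcal F_j$. Put

$$c_{j+1}(Y)=c_j(\psi[Y])$$

if there is such a $\psi$, and $c_{j+1}(Y)=0$ otherwise.

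These objects can be computed by exhaustive search. The construction therefore extends to all $j\in M$, with the same first-order properties. Fix a nonstandard $K\in M$. Let $c:M^r\to2$ agree with $c_K$ on increasing tuples from $Q_K$, and be 0 elsewhere.

Call an $M$-finite $Q_j$-frame $\varphi$ in $Q_K$ **faithful** (at level $j$) if $c_K(Y)=c_j(\varphi[Y])$ for all its $r$-element transversals $Y$. The identity on $Q_K$ is faithful. If $\varphi$ is faithful at level $j+1$ and $\psi\in\mathcal F_j$, then $\psi\varphi$ is faithful at level $j$.

Enumerate the $M$-finite colourings $[Q_K]^n\to2$ externally as $d_0,d_1,\dots$. For standard $i$, we choose a faithful $Q_{K-i}$-frame $\varphi_i$ and an $M$-finite section $\sigma_i$ of it. Let $\varphi_0$ and $\sigma_0$ be the identity. Given $\varphi_i$ and $\sigma_i$, choose in $M$ a frame $\psi\in\mathcal F_{K-i-1}$ with a section $\theta$ whose range is homogeneous for $Z\mapsto d_i(\sigma_i[Z])$. Put

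$$\varphi_{i+1}=\psi\varphi_i,\qquad\sigma_{i+1}=\sigma_i\theta.$$

The sets $F_i=\operatorname{ran}\sigma_i$ decrease, each has at least $2r+2$ elements, and $F_{i+1}$ is $d_i$-homogeneous. So $(F_i)$ is $n$-generic.

By Lemma 3.1, it remains to find a $c$-switch in each $F_i$. Working inside $M$, continue from $(\varphi_i,\sigma_i)$ for the remaining $K-i$ steps, using arbitrary members of the families $\mathcal F_j$ and arbitrary sections. Induction in $M$ gives a faithful $Q_0$-frame $\varphi$ with a section $\sigma$ whose range lies in $F_i$.

For $1\le j\le r+1$, put $a_j=\sigma(2j-1)$ and $b_j=\sigma(2j)$. Since $\varphi$ is nondecreasing and its domain is an interval, every $y_j\in[a_j,b_j]$ satisfies $\varphi(y_j)\in\{2j-1,2j\}$. By faithfulness,

$$c(y_1,\dots,y_{r-1},y_r)=0,\qquad c(y_1,\dots,y_{r-1},y_{r+1})=1.$$

So these points form a $c$-switch. ∎

### Lowering the arity

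**Lemma 3.3.** Let $n,r\ge2$. Suppose $M$ has an $(n+1)$-Ramsey cut $I$ with an $r$-obstruction $c$. Then some countable $M'\succ M$ has an $n$-Ramsey cut with an $(r-1)$-obstruction.

*Proof.* Take $N\notin I$ and put $F_0=[0,N]$. Treating the countably many $M$-finite colourings of $[F_0]^{n+1}$ one at a time, we obtain an $(n+1)$-generic sequence $(F_i)$ of sets cofinal in $I$. Each $F_i$ contains a $c$-switch.

By (G2),

$$\mathcal U=\{Z\subseteq F_0: Z\text{ is }M\text{-finite and }F_i\subseteq Z\text{ for some }i\}$$

is an ultrafilter on the $M$-finite subsets of $F_0$. Let $M'$ be the ultrapower formed from the $M$-finite functions $F_0\to M$. Łoś's theorem holds, because $M$ has definable Skolem functions and every definable function on $F_0$ is $M$-finite. So $M'$ is a countable elementary extension of $M$.

Let $e\in M'$ be the class of the identity. Let $F'_i$ be the $M'$-finite set represented by

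$$y\mapsto F_i^{>y}:=\{u\in F_i:u>y\}.$$

*The sequence $(F'_i)$ is $n$-generic in $M'$.* It is decreasing. By (G1), some $F_l\subseteq F_i$ omits the last $n+1$ elements of $F_i$, so $|F'_i|>n$.

An $M'$-finite colouring $d:[F'_0]^n\to2$ is represented by an $M$-finite family of colourings $d_y:[F_0^{>y}]^n\to2$. The colouring

$$\{y<u_1<\dots<u_n\}\mapsto d_y(\{u_1,\dots,u_n\})$$

is constant on some $[F_i]^{n+1}$. By Łoś's theorem, $d$ is constant on $[F'_i]^n$.

*Every $F'_i$ contains a $c(e,\cdot)$-switch.* Here $c$ is interpreted in $M'$ by its defining formula. Let

$$Z_i=\{y\in F_0: F_i^{>y}\text{ contains a }c(y,\cdot)\text{-switch}\}.$$

This set is $M$-finite. For $l\ge i$, take a $c$-switch $a_1<b_1<\dots<b_{r+1}$ in $F_l$. Then $a_2<b_2<\dots<b_{r+1}$ is a $c(a_1,\cdot)$-switch, so $a_1\in Z_i\cap F_l$. Thus $Z_i$ meets every $F_l$, and hence $Z_i\in\mathcal U$. Łoś's theorem gives the claim.

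Now apply Lemma 3.1 in $M'$. ∎

**Theorem 3.4.** For every $n\ge2$, some countable model of true arithmetic has a cut that is $n$-Ramsey but not $(n+1)$-Ramsey.

*Proof.* Let $r$ be least such that some countable model of true arithmetic has an $n$-Ramsey cut $I$ with an $r$-obstruction. Such an $r$ exists by Proposition 3.2, and $r\ge2$ because there are no 1-obstructions. If $I$ were $(n+1)$-Ramsey, Lemma 3.3 would contradict the minimality of $r$. ∎

## 4. Transfer to second-order arithmetic

For a cut $J$ of $M$, let $\operatorname{Cod}(M/J)=\{X\cap J:X\text{ is }M\text{-finite}\}$. We use three known facts.

**Fact 1** (Simpson–Smith [11, Theorem 4.8]). If a cut $J$ of $M$ is closed under exponentiation, then $(J,\operatorname{Cod}(M/J))\models\mathsf{WKL}_0^*$.

**Fact 2** (standard; see [4, Chapter 10] and [6, §3]). Let $\ell\ge1$. A proper $\Sigma_{\ell-1}$-elementary initial substructure of a model of PA satisfies $\mathrm B\Sigma_\ell$. If $J\models\mathrm B\Sigma_\ell+\exp$, then $(J,\Delta_\ell\text{-Def}(J))\models\mathsf{RCA}_0^*$.

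**Fact 3** (transfer to cuts; [6, §2], [1, §3.2]). Let $(J,\mathcal Y)\models\mathsf{RCA}_0^*$, and let $I$ be a proper $\Sigma^0_1$-definable cut in it. Then

$$(J,\mathcal Y)\models\mathsf{RT}^k_2\iff(I,\operatorname{Cod}(J/I))\models\mathsf{RT}^k_2.$$

The right side of this equivalence does not depend on $\mathcal Y$.

### Proof of Theorem A

Take $M$ and $I$ from Theorem 3.4, and fix $a\in M\setminus I$.

**The model.** Define a nondecreasing function $g$ in $M$. If $\ell=1$, let $g(x)=2^x$. If $\ell\ge2$, let $\operatorname{Sat}(u,v)$ say that $u$ codes a $\Pi_{\ell-2}$ formula with parameters and one free variable, and that $v$ satisfies it. Then let $g(x)$ be the least $y\ge2^x$ such that

$$\forall u\le x\ \bigl(\exists v\operatorname{Sat}(u,v)\to\exists v\le y\ \operatorname{Sat}(u,v)\bigr).$$

In $M$, put $h(0)=a$ and $h(i+1)=g(h(i))$. Define

$$J=\{y\in M:y\le h(i)\text{ for some }i\in I\},\qquad\mathcal X=\operatorname{Cod}(M/J).$$

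Then $J$ is a cut closed under $g$, with $a\in J\setminus I$. Moreover, $h(i)\in J$ if and only if $i\in I$. Closure under $g$ gives closure under exponentiation and, by the Tarski–Vaught test, $J\prec_{\Sigma_{\ell-1}}M$. By Facts 1 and 2,

$$J\models\mathrm B\Sigma_\ell+\exp,\qquad(J,\mathcal X)\models\mathsf{WKL}_0^*,\qquad(J,\Delta_\ell\text{-Def}(J))\models\mathsf{RCA}_0^*.$$

The graph of $g$ is defined from $\Sigma_{\ell-1}$ formulas by connectives and bounded quantifiers. This definition is absolute between $M$ and $J$. Hence the graph of $g{\restriction}J$ belongs to both $\mathcal X$ and $\Delta_\ell\text{-Def}(J)$.

Since $J$ is closed under exponentiation, $i\in I$ exactly when $J$ contains a code of a sequence $(z_0,\dots,z_i)$ with $z_0=a$ and $z_{j+1}=g(z_j)$ for all $j<i$. So $I$ is a proper $\Sigma^0_1$-definable cut in both second-order structures. It is also $\Sigma_\ell$-definable in $J$, so $J\models\neg\mathrm I\Sigma_\ell$.

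By Fact 3, the two structures satisfy the same principles $\mathsf{RT}^k_2$. The following claim therefore finishes the proof.

**Claim.** For each $k\ge2$, $(J,\mathcal X)\models\mathsf{RT}^k_2$ if and only if $I$ is $k$-Ramsey in $M$.

Suppose $I$ is $k$-Ramsey. Every colouring of $[J]^k$ in $\mathcal X$ is the restriction of an $M$-definable colouring $f:[M]^k\to2$. The colouring $Z\mapsto f(h[Z])$ of the $k$-subsets of $[0,a]$ has a cofinal homogeneous set $Y$. Then $h[Y]\cap J$ belongs to $\mathcal X$, is unbounded in $J$, and is $f$-homogeneous.

Conversely, suppose $(J,\mathcal X)\models\mathsf{RT}^k_2$. Let $X$ be a cofinal set and let $d:[X]^k\to2$ be $M$-finite. Note that $\max X\notin I$. For $y\le h(\max X)$, let $p(y)$ be the least $x\in X$ with $h(x)\ge y$. Then $p(y)\in I$ if and only if $y\in J$, and $p$ maps unbounded subsets of $J$ to unbounded subsets of $I$.

Colour $Z\in[J]^k$ by $d(p[Z])$ if $p$ is injective on $Z$, and by 0 otherwise. This colouring belongs to $\mathcal X$. So there is an $M$-finite $H\subseteq\operatorname{dom}p$ such that $H\cap J$ is homogeneous and unbounded in $J$. It follows that $p[H]\cap I=p[H\cap J]$ is $d$-homogeneous and cofinal in $I$. By overspill, $p[H]\cap[0,z]$ is $d$-homogeneous for some $z\notin I$. This is the required cofinal subset of $X$. ∎

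### Proof of Corollary B

(1) Let $\Delta_1\text{-}\mathsf{RT}^{n+1}_2$ be the first-order sentence saying that every $\Delta_1$-definable 2-colouring of $(n+1)$-sets has an unbounded $\Delta_1$-definable homogeneous set. Using a universal $\Sigma_1$ formula, it has the form

$$\forall e\,\bigl(A(e)\to\exists e'\,B(e,e')\bigr)$$

with $A,B\in\Pi_2$, so it is $\Pi_4$. The theory $\mathrm I\Sigma_1$ is axiomatized by a $\Pi_3$ sentence. Thus

$$\mathrm I\Sigma_1\ \vee\ \Delta_1\text{-}\mathsf{RT}^{n+1}_2$$

is $\Pi_4$.

This sentence is provable in $\mathsf{RCA}_0^*+\mathsf{RT}^{n+1}_2$. Indeed, if $\mathrm I\Sigma_1$ fails, there is a proper $\Sigma_1$-definable cut, and Fact 3 transfers $\mathsf{RT}^{n+1}_2$ to the $\Delta_1$-definable sets. The sentence is false in the model given by Theorem A for $\ell=1$.

(2) A finite axiomatization would follow from $\mathsf{RCA}_0^*+\mathsf{RT}^k_2$ for a single $k$, contradicting Theorem A.

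(3) Take $J$ from Theorem A with $\ell=2$. Then $(J,\Delta_1\text{-Def}(J))\models\mathsf{RCA}_0+\mathrm B\Sigma^0_2$, and its $\Delta^0_2$-definable sets are exactly the members of $\Delta_2\text{-Def}(J)$. Now apply part (2) of Theorem A. ∎
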